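# Optimal switching strategies for dormancy in randomly fluctuating environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Hermann and Slowik compared four switching strategies for a 2-type branching process with dormancy in a Markovian environment, and showed by examples that each can outperform the other three. We optimize over the whole space of switching strategies, for an arbitrary relative cost $\gamma$ of dormant offspring. We determine exactly when the sleepless, responsive and prescient strategies are optimal. For $\gamma=1$ the optimum is attained by mean matrices of rank one. For $\gamma\ne1$, outside four explicit regions, every optimal strategy uses a matrix of rank two whose determinant has the sign of $\gamma-1$. For populations that cannot sense the environment, we give a necessary and sufficient condition for spontaneous dormancy to pay in non-negatively correlated environments, and show that it fails for autocorrelations below $-1/3$. If individuals have additional internal states, we obtain an exact condition for all correlations.

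## 1. Introduction

### 1.1. Biological motivation

A dormant individual gives up reproduction in return for protection from harsh conditions. Whether this exchange is profitable depends on the statistics of the environment, on the cost of resting structures, and on the rule by which individuals enter and leave dormancy. Since that rule is itself subject to selection, one would like to know which of all affordable rules is the fittest.

### 1.2. Switching models and known results

Fitness is commonly measured by a maximal Lyapunov exponent. Kussell and Leibler [KL05] approximated it in slowly varying environments, and Malik and Smith [MS08] studied it for dormancy, mainly in periodic ones. Hufton, Lin and Galla [HLG18] treated a continuous-time model with two phenotypes.

Our starting point is the branching model of Blath, Hermann and Slowik [BHS]. They computed the exponent for mean matrices of rank one and bounded it for rank two. Their Theorem 2.17 states that each of the sleepless, responsive, prescient and stochastic strategies has, for suitable parameters, a strong fitness advantage over the other three. They left open the classification over all strategies, and asked whether optimal strategies have rank one.

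Two earlier optimization results are closely related, both for the cost-free case $\gamma=1$.

- Dombry, Mazza and Bansaye [DMB11] found the best *non-hereditary* strategy. With perfect sensing, this problem is an instance of log-optimal investment [Ke56, AC88, RL11].
- Mayer, Mora, Rivoire and Walczak [MMRW17] located the onset of switching without sensing in correlated environments. They expanded in a small switching rate and compared the result with numerical optimization. Such an expansion does not exclude that a large switching rate wins earlier.

### 1.3. Approach and organization of the present paper

Exponents of rank-two products are rarely computable, so we compare them without computing them. Section 2 contains the model and the results. Theorems 2.3 and 2.4 replace the comparison of four strategies in [BHS] by a comparison with all strategies, for every cost. Theorem 2.6 shows that the first-order criterion for spontaneous switching is global under non-negative correlation, and that it need not be global under negative correlation. Section 3 contains the proofs, and Section 4 discusses the results and what remains open.

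## 2. Models and main results

### Notation

The environment $(I_n)_{n\ge0}$ is the stationary Markov chain on $\{1,2\}$ with
$$P=\begin{pmatrix}1-s_1&s_1\\ s_2&1-s_2\end{pmatrix},\qquad \pi=\frac{(s_2,s_1)}{s_1+s_2},\qquad s_1,s_2\in(0,1).$$
It is reversible, and its autocorrelation is $\theta=1-s_1-s_2$. We write $|\cdot|$ for the sum of the entries of a non-negative vector and $\varrho$ for the spectral radius. Functions on $\{1,2\}$ are treated as column vectors, and we write $f_e$ or $f(e)$ interchangeably.

### 2.1. The space of switching strategies

Individuals are active (A) or dormant (D). In environment $e$, an active individual has a budget $m_e>0$, and a dormant one survives with probability $u_e>0$. An active offspring costs $1$ and a dormant offspring costs $\gamma>0$.

**Definition 2.1.** A *strategy* is a pair of mean matrices
$$M(e)=\begin{pmatrix}m_e(1-a_e)&m_ea_e/\gamma\\ u_eb_e&u_e(1-b_e)\end{pmatrix},\qquad a_e,b_e\in[0,1],\quad e\in\{1,2\}.$$
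With $z_n=(1,1)M(I_1)\cdots M(I_n)$, its *fitness* is
$$\varphi(M)=\lim_{n\to\infty}\tfrac1n\mathbb E\log|z_n|=\inf_n\tfrac1n\mathbb E\log|z_n|.$$
A strategy is *optimal* if it attains $\varphi^*=\max_M\varphi(M)$.

These are exactly the mean matrices allowed by the $\gamma$-weighted fair comparison $(\ast)$ of [BHS, Remark 2.21], with $u_e=1-d^e$. The case $\gamma=1$ is called *fair comparison*. The limit also holds almost surely without the expectation [FK60]. The maximum exists because $\varphi$ is an infimum of continuous functions on $[0,1]^4$.

Put $r_e=u_e/m_e$, and label the environments so that $r_1\le r_2$. Let
$$R=\operatorname{diag}(r_1,r_2),\qquad \bar r=\pi_1r_1+\pi_2r_2.$$
The case of main biological interest is $r_1<1<r_2$.

We call $M(e)$ a *reset to A* if $(a_e,b_e)=(0,1)$, and a *reset to D* if $(a_e,b_e)=(1,0)$. The four *pure* strategies consist of two resets:

| strategy | reset in environment 1 | reset in environment 2 |
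|---|---|---|
| sleepless | A | A |
| responsive | A | D |
| prescient | D | A |
| permanently dormant | D | D |

The first and the last have fitness $\varphi_A=\mathbb E\log m(I_0)$ and $\varphi_D=\mathbb E\log u(I_0)$. If $a_1=a_2=0$ or $b_1=b_2=0$, each lineage changes type at most once, and the ergodic theorem gives
$$\varphi(M)\le\max\{\varphi_A,\varphi_D\}.\tag{2.1}$$

### 2.2. The fittest strategy under fair comparison

We begin with the cost-free case, for reference.

**Proposition 2.2.** *Let $\gamma=1$ and $r_1<1<r_2$. Let $q_e$ be the point of $[0,1]$ closest to*
$$\frac{(Pr)(e)-1}{(r_2-1)(1-r_1)}.$$
*The rank-one strategy $a_e=q_e$, $b_e=1-q_e$ is optimal, and*
$$\varphi^*=\varphi_A+\sum_{i,j}\pi_iP(i,j)\log\big(1+q_i(r_j-1)\big).$$
*If $q_1\neq q_2$, there is no other optimal strategy.*

This strategy is the non-hereditary optimum of [DMB11, Section 1.1.2]. That heredity cannot improve on it follows from the classical argument of [Ke56, AC88], and we only add uniqueness. It answers the rank question of [BHS] for $\gamma=1$.

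### 2.3. Optimal strategies under weighted fair comparison

For $\gamma\ne1$, the cost of reaching a given composition of the population depends on its present composition. Optimizing one generation at a time no longer works. Define
$$\beta_1=\frac{s_1r_2}{1-(1-s_1)r_1},\qquad \beta_2=\frac{s_2r_1}{1-(1-s_2)r_2},$$
with $\beta_e=\infty$ if the denominator is not positive. Thus $\beta_e$ is the expected return, relative to staying active, of being dormant from a generation with environment $e$ until the environment changes.

**Theorem 2.3 (Regions of optimality).** *Let $\gamma>0$.*

*(a) The sleepless strategy is optimal if and only if*
$$\varrho(PR)\le1\quad\text{and}\quad\max\{\beta_1,\beta_2,(Pr)(1),(Pr)(2)\}\le\gamma.$$
*The same condition with $1/r$ in place of $r$ characterizes optimality of the permanently dormant strategy.*

*(b) The responsive strategy is optimal if and only if*
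$$\max\Big\{(1-s_1)r_1+\gamma s_1r_2,\ \frac{1-s_2}{r_2}+\frac{\gamma s_2}{r_1}\Big\}\le\min\{1,\gamma\}.$$

*(c) The prescient strategy is optimal if and only if*
$$\max\Big\{\frac{1-s_1}{r_1}+\frac{\gamma s_1}{r_2},\ (1-s_2)r_2+\gamma s_2r_1\Big\}\le\min\{1,\gamma\}.$$

The next theorem describes the rest of the parameter space.

**Theorem 2.4 (Rank and determinant of optimal strategies).** *Let $\gamma\neq1$ and $\varphi^*>\max\{\varphi_A,\varphi_D\}$. For every optimal strategy $M$ and each $e$, either $M(e)$ is a reset or*
$$(\gamma-1)\det M(e)>0.$$
*In particular, for $\gamma\ne1$, a strategy with two rank-one matrices can be optimal only in the four regions of Theorem 2.3.*

**Example 2.5.** In [BHS, Example 2.18] with $\alpha=1/20$, we have $m=(4,1/5)$, $u=(4/5,4/5)$ and $r=(1/5,4)$. For $\gamma\ge1$, the responsive strategy is optimal exactly when
$$s_1\le\frac4{20\gamma-1},\qquad s_2\le\frac3{20\gamma-1}.$$
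The prescient strategy is optimal exactly when $\gamma<4$ and
$$s_1\ge\frac{16}{20-\gamma},\qquad s_2\ge\frac{15}{20-\gamma}.$$
At $\gamma=1$ and $(s_1,s_2)=(0.8,0.6)$, the prescient strategy wins the comparison in [BHS] with fitness about $0.01$. The optimum there is $q=(14/15,3/10)$, with $\varphi^*\approx0.067$.

### 2.4. Switching without sensing

A strategy is *spontaneous* if $a_1=a_2=a$ and $b_1=b_2=b$. We write $\varphi(a,b)$ for its fitness. For $b\in(0,1]$ let
$$\Gamma(b)=\sum_{k\ge1}b(1-b)^{k-1}\,\mathbb E\big[r(I_1)\cdots r(I_k)\big].$$
The expectation equals $\pi(PR)^k\mathbf 1$. Hence $\Gamma(b)=\infty$ if $(1-b)\varrho(PR)\ge1$. Otherwise the Cayley–Hamilton theorem gives
$$\Gamma(b)=\frac{b\,\big(\bar r-(1-b)\theta r_1r_2\big)}{\det\big(\mathrm{Id}-(1-b)PR\big)}.$$

**Theorem 2.6 (When spontaneous dormancy pays).** *Let $\gamma>0$, and let $\theta\ge0$ in (a) and (b).*

*(a) For each $b\in(0,1]$, there is an $a\in[0,1]$ with $\varphi(a,b)>\varphi_A$ if and only if $\Gamma(b)>\gamma$.*

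*(b) Some spontaneous strategy is fitter than the sleepless one if and only if*
$$\varrho(PR)>1\quad\text{or}\quad\bar r>\gamma.\tag{2.2}$$

*(c) The "if" statements also hold for $\theta<0$. However, in every environment with $\theta<-1/3$ there is a choice of $r$ for which, at $\gamma=1$, condition (2.2) fails and a spontaneous strategy is fitter than the sleepless one.*

The quantity $\Gamma(b)$ arises from a small-rate expansion of the kind used in [MMRW17]. The main assertion is the "only if" direction, which concerns all switching rates.

For $r_1<1<r_2$, the spectral condition can be written as
$$\varrho(PR)>1\iff \bar r+\frac{\theta}{1-\theta}(r_2-1)(1-r_1)>1.\tag{2.3}$$
Indeed, $\det(\mathrm{Id}-PR)=(1-\theta)(1-\bar r)-\theta(r_2-1)(1-r_1)$. The second eigenvalue $\theta r_1r_2/\varrho(PR)$ is below $1$, because $\varrho(PR)\ge(1-s_2)r_2\ge\theta r_2$. In Example 2.5, condition (2.3) reads $16s_2<12+3s_1$. In that region spontaneous dormancy pays *at every cost* $\gamma$.

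The next result explains the simulations in [BHS, Remark 2.22]. There, positive determinants did well in slow environments and negative determinants in fast ones.

**Theorem 2.7 (Sign of the optimal memory).** *Let $\gamma=1$, $r_1<1<r_2$ and $\theta\neq0$. Suppose some spontaneous strategy has fitness above $\max\{\varphi_A,\varphi_D\}$. Then every fittest spontaneous strategy satisfies $\theta\det M(e)>0$.*

Finally, we allow internal memory, as in an age-structured seed bank. A *blind strategy* consists of finitely many internal states, each active or dormant, and a stochastic matrix $K$ on these states. Its mean matrices are
$$M(e)^{ij}=K^{ij}\cdot\begin{cases}m_e&i,j\text{ active},\\ m_e/\gamma&i\text{ active},\ j\text{ dormant},\\ u_e&i\text{ dormant}.\end{cases}$$
Fitness is defined as before, starting from the all-ones vector. Spontaneous strategies are the blind strategies with one state of each kind.

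**Theorem 2.8 (When blind dormancy pays).** *For all $\theta$ and $\gamma$, some blind strategy is fitter than the sleepless one if and only if*
$$\varrho(PR)>1\quad\text{or}\quad\varrho(P^2R)>\gamma.$$

**Remark 2.9 (Strong fitness advantages).** In [BHS], $M$ has a strong advantage over the sleepless population if $\varphi_A\le0<\varphi(M)$. Under the hypotheses of Proposition 2.2, such an $M$ exists exactly when $\varphi_A\le0<\varphi^*$, which is now an explicit condition. For a critical sleepless population ($\varphi_A=0$) and any $\gamma$, Theorems 2.3(a), 2.6(b) and 2.8 decide whether such an $M$ exists in the respective class.

## 3. Technical results and proofs

Let $\mathcal F_n=\sigma(I_0,\dots,I_n)$. All rows of a strategy are non-zero, so $zM(e)\ne0$ for every non-negative $z\neq0$.

### 3.1. An upper bound and an invasion criterion

The first lemma is the dual certificate of growth-optimal investment; compare [BET09].

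**Lemma 3.1.** *Let $g(i,j)>0$ and $V_1,V_2\in(0,\infty)^2$. Suppose that every strategy $M$ satisfies*
$$\sum_jP(i,j)\frac{M(j)V_j}{g(i,j)}\le V_i,\qquad i=1,2,$$
*coordinatewise. Then $\varphi^*\le\mathbb E\log g(I_0,I_1)$.*

*Proof.* The process $\langle z_n,V_{I_n}\rangle/\prod_{k\le n}g(I_{k-1},I_k)$ is a positive supermartingale. By Jensen's inequality, its expected logarithm is bounded above. Since $\langle z_n,V_{I_n}\rangle$ is comparable to $|z_n|$, the claim follows. ∎

Next, consider non-negative matrices $M^\varepsilon(e)$ on a finite state space with distinguished states $0$ and $1$. Suppose that row $0$ has the entries $m_e(1-\varepsilon\alpha_e)$ at $0$ and $m_e\varepsilon\alpha_e/\gamma$ at $1$, where $\alpha_e\in\{0,1\}$. All other entries of row $0$ vanish, and the other rows do not depend on $\varepsilon$.

Give step $j$ of a path the corresponding entry of $M^\varepsilon(I_j)/m(I_j)$ as its weight. Let $v_{e,k}$ be the expected total weight, given $I_0=e$, of the paths from $1$ that first reach $0$ at step $k$. Put $v_e=\sum_kv_{e,k}\in[0,\infty]$.

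**Lemma 3.2.** *If $\sum_e\pi_e\alpha_ev_e>\gamma\sum_e\pi_e\alpha_e$, then $\varphi(M^\varepsilon)>\varphi_A$ for all small $\varepsilon>0$.*

*Proof.* Diagonal entries of non-negative matrices are supermultiplicative. Hence, for every $L$,
$$\varphi(M^\varepsilon)\ge\frac1L\mathbb E\log\big(M^\varepsilon(I_1)\cdots M^\varepsilon(I_L)\big)^{00}.$$
At $\varepsilon=0$ the right-hand side equals $\varphi_A$. Only paths with at most one excursion from $0$ contribute to its derivative there, which is
$$\sum_e\pi_e\alpha_e\Big(\frac1\gamma\sum_{k<L}\Big(1-\frac kL\Big)v_{e,k}-1\Big).$$
By monotone convergence, this is positive for large $L$. ∎

### 3.2. Improving a strategy

We combine stationary measures on projective space [FK83] with policy improvement [Ho60]. Let $\Delta=\{w\in[0,\infty)^2:|w|=1\}$.

**Lemma 3.3.** *For every strategy $M$ there are probability measures $\nu_1,\nu_2$ on $\Delta$ and constants $c_1,c_2$ with $\pi_1c_1+\pi_2c_2=\varphi(M)$ such that the functions*
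$$h_e(z)=\int\log\langle z,w\rangle\,\nu_e(dw)\in[-\infty,\infty)$$
*satisfy, for all non-negative $z\ne0$,*
$$\sum_jP(e,j)\,h_j\big(zM(j)\big)=h_e(z)+c_e.\tag{3.1}$$

*Proof.* Let $(J_k)$ be a stationary $P$-chain. Put $w_0=(1/2,1/2)^\top$ and $w_{k+1}=M(J_k)w_k/|M(J_k)w_k|$. All $w_k$ are strictly positive. By telescoping and reversibility,
$$\frac1n\sum_{k<n}\mathbb E\log|M(J_k)w_k|\longrightarrow\varphi(M).$$
We claim that the chain $(J_k,w_k)$ has a stationary law $\pi_j\nu_j(dw)$ under which $\log|M(j)w|$ is integrable with mean $\varphi(M)$.

If both matrices are invertible, the chain is Feller on a compact space and $\log|M(j)w|$ is continuous. Any limit point of the Cesàro averages of its laws then has the required property.

If some $M(j)$ has rank one, the chain regenerates after each visit of $J_k$ to $j$, at a strictly positive vector. The smallest coordinate of $w_k$ decreases by at most a constant factor per step. Thus $\big|\log|M(J_k)w_k|\big|$ is bounded by an affine function of the time since the last regeneration (or since the start), and this time has uniformly geometric tails. The stationary law of the regenerative chain therefore has the required property.

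By stationarity and reversibility, $\nu_e$ is the mixture, with weights $P(e,j)$, of the images of $\nu_j$ under $w\mapsto M(j)w/|M(j)w|$. This gives (3.1) with $c_e=\sum_jP(e,j)\int\log|M(j)w|\,\nu_j(dw)$. ∎

The functions $h_e$ are concave and upper semicontinuous, and they are smooth in the open quadrant. They satisfy $h_e(\lambda z)=\log\lambda+h_e(z)$, $h_e(z)\le\log|z|$ and $h_e(1,1)=0$.

**Lemma 3.4.** *Let $h$ belong to $M$. Let $M'$ be a strategy with $h_j(zM'(j))\ge h_j(zM(j))$ for all $z$ and $j$, and let $z'_n$ be its trajectory. Then $\varphi(M')\ge\varphi(M)$.*

*The inequality is strict if there are $\eta>0$ and a finite word such that*
$$h_{I_n}(z'_n)\ge h_{I_n}\big(z'_{n-1}M(I_n)\big)+\eta$$
*whenever $(I_1,\dots,I_n)$ ends with that word.*

*Proof.* By (3.1),
$$\mathbb Eh_{I_n}(z_n')\ge\mathbb Eh_{I_{n-1}}(z'_{n-1})+\varphi(M).$$
Under the additional hypothesis, the right-hand side increases by $\eta$ times the probability of the word, for all large $n$. This probability is positive. Sum over $n$ and use $h_e(z)\le\log|z|$. ∎

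**Lemma 3.5.** *Let $M(e)=\ell x$, with $\ell$ a positive column vector and $x\in\Delta$ a row vector. Suppose $h_e$ is differentiable at $x$, with gradient $V$. Suppose that for some type $t$:*

- *an admissible $t$-th row $\omega$ in environment $e$ satisfies $\langle\omega,V\rangle>\ell^t$;*
- *the $t$-th column of $M(j)$ is strictly positive for some $j$.*

*Then $M$ is not optimal.*

*Proof.* Define $M'$ by replacing row $t$ of $M(e)$ with $(1-\varepsilon)\ell^tx+\varepsilon\omega$. Then
$$zM'(e)=\langle z,\ell\rangle\big(x+\tau(\omega-\ell^tx)\big),\qquad \tau=\frac{\varepsilon z^t}{\langle z,\ell\rangle}\le\frac\varepsilon{\ell^t}.$$
Homogeneity gives $\langle x,V\rangle=1$, so $\langle\omega-\ell^tx,V\rangle>0$. For small $\varepsilon$ there is therefore a $c>0$ with
$$h_e(zM'(e))\ge h_e(zM(e))+c\tau\quad\text{for all }z.$$
Column $t$ of $M'(j)$ is strictly positive, so $z^t/|z|$ is bounded below after every generation with environment $j$. Apply Lemma 3.4 with the word $(j,e)$. ∎

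### 3.3. Strategies with sensing

For $\gamma=1$, let $p_n$ be the dormant proportion of $z_n$, and put $f_e(p)=pr_e/(1+p(r_e-1))$. Then
$$p_n=a_{I_n}+(1-a_{I_n}-b_{I_n})f_{I_n}(p_{n-1}),\tag{3.2}$$
$$\varphi(M)=\varphi_A+\lim_{n\to\infty}\frac1n\sum_{k<n}\mathbb E\log\big(1+p_k(r(I_{k+1})-1)\big).\tag{3.3}$$

**Proof of Proposition 2.2.** Conditionally on $\mathcal F_k$, the $k$-th term of (3.3) is $G_{I_k}(p_k)$, where
$$G_i(p)=\sum_jP(i,j)\log(1+p(r_j-1)).$$
This function is strictly concave, and its maximum on $[0,1]$ is at $q_i$. The stated strategy has $p_k=q_{I_k}$ for $k\ge1$, so it is optimal.

If $M$ is optimal, then along some sequence of times $k$, both $p_k-q_{I_k}$ and $p_{k+1}-q_{I_{k+1}}$ tend to $0$ in probability. All transitions have positive probability, so (3.2) yields
$$q_e=a_e+(1-a_e-b_e)f_e(q_i)\quad\text{for all }i,e.$$
Since $f_e$ is injective, $q_1\ne q_2$ forces $a_e+b_e=1$ and $a_e=q_e$. ∎

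**Proof of Theorem 2.3.** *(a) Necessity.* We apply Lemma 3.2 with $0=\mathrm A$, $1=\mathrm D$ and $a_e=\varepsilon\alpha_e$.

If $\varrho(PR)>1$, take $\alpha\equiv1$ and a small constant $b$. Then $\sum_e\pi_ev_e=\Gamma(b)=\infty$.

For the other conditions, let $\alpha$ be the indicator of $e$, and let $e'$ be the other environment. The choice $b_1=b_2=1$ gives $v_e=(Pr)(e)$. The choice $b_e=0$, $b_{e'}=1$ gives $v_e=\beta_e$. If either value exceeds $\gamma$, the sleepless strategy is not optimal.

*Sufficiency.* We use Lemma 3.1 with $g(i,j)=m_j$ and $V_i=(1,v_i)^\top$. Its hypothesis holds as soon as
$$v\le\gamma\quad\text{and}\quad PR\max\{1,v\}\le v.$$
If $\gamma\le1$, take $v=Pr$.

Let $\gamma>1$. For a positive vector $y$, the inequality $PRy\le y$ is equivalent to $y_1\ge\beta_1y_2$ and $y_2\ge\beta_2y_1$. The Perron vector of $PR$ satisfies it, so $\beta_1\beta_2\le1$. Consequently $v_e=\max\{1,\beta_e\}$ satisfies it too, and $1\le v\le\gamma$.

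Finally, conjugating by $\operatorname{diag}(1,\gamma)$ and exchanging the types turns the model into the same model with $(m,a)$ and $(u,b)$ interchanged. The argument above used neither $u_e\le1$ nor $r_1\le r_2$, so it also covers the permanently dormant strategy.

*(b), (c).* Let $M$ be responsive or prescient, with reset to $\sigma(e)$ in environment $e$. The non-zero column $\ell_e$ of $M(e)$ is $(m_e,u_e)^\top$ if $\sigma(e)=\mathrm A$, and $(m_e/\gamma,u_e)^\top$ if $\sigma(e)=\mathrm D$. Put
$$g(i,j)=\ell_j^{\sigma(i)},\qquad V_i=\sum_jP(i,j)\frac{\ell_j}{g(i,j)}.$$
Then $\varphi(M)=\mathbb E\log g(I_0,I_1)$. We claim that $M$ is optimal if and only if
$$M'(e)V_e\le\ell_e\quad\text{for all strategies }M'\text{ and both }e.\tag{3.4}$$

Sufficiency is Lemma 3.1. For necessity, note that here $h_e(z)=\sum_jP(e,j)\log\langle z,\ell_j\rangle+\text{const}$. Its gradient at the unit vector of type $\sigma(e)$ is $V_e$. Each type has a strictly positive column in one of the two matrices, so Lemma 3.5 applies whenever (3.4) fails.

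It remains to evaluate (3.4). Let $\kappa_j=\ell_j^{\mathrm D}/\ell_j^{\mathrm A}$, which equals $r_j$ for a reset to A and $\gamma r_j$ for a reset to D.

- If $\sigma(e)=\mathrm A$, then $V_e=(1,(P\kappa)(e))^\top$, and (3.4) says $(P\kappa)(e)\le\min\{1,\gamma\}$.
- If $\sigma(e)=\mathrm D$, then $V_e=((P\kappa^{-1})(e),1)^\top$, and (3.4) says $\gamma\,(P\kappa^{-1})(e)\le\min\{1,\gamma\}$.

These are the stated inequalities. ∎

**Proof of Theorem 2.4.** The admissible rows with dormant proportion $\chi\in[0,1]$ are
$$\frac{m_e}{1+(\gamma-1)\chi}\,(1-\chi,\chi)\quad\text{for type A},\qquad u_e(1-\chi,\chi)\quad\text{for type D}.\tag{3.5}$$
Let $M$ be optimal, and let $\chi_A,\chi_D$ be the dormant proportions of the rows of $M(e)$. Then $\det M(e)$ has the sign of $\chi_D-\chi_A$.

*Step 1: a rank-one matrix in an optimal strategy is a reset.* Otherwise $\chi_A=\chi_D=\chi\in(0,1)$. Then $M(e)$ is strictly positive, and $h_e$ has a non-zero gradient $V$ at $(1-\chi,\chi)$. Both rows lie in the interior of their admissible segments, whose directions are $(1,-1/\gamma)$ and $(1,-1)$. As $\gamma\ne1$, the vector $V$ cannot be orthogonal to both. Lemma 3.5 then contradicts optimality.

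*Step 2: passing to rank one.* Suppose $(\gamma-1)(\chi_D-\chi_A)<0$. Let $\chi$ maximize $H(q)=h_e(1-q,q)$ on the closed interval with endpoints $\chi_A$ and $\chi_D$. Define $M'$ by replacing both rows of $M(e)$ with the rows (3.5) for this $\chi$.

Since $(\gamma-1)(\chi-\chi_A)\le0$, neither row sum decreases. Hence $|zM'(e)|\ge|zM(e)|$. The dormant proportion $q(z)$ of $zM(e)$ lies between $\chi_A$ and $\chi_D$, so
$$h_e(zM'(e))=\log|zM'(e)|+H(\chi)\ \ge\ \log|zM(e)|+H(q(z))=h_e(zM(e)).\tag{3.6}$$
By Lemma 3.4, $M'$ is optimal. By Step 1, $\chi\in\{0,1\}$. This applies to every maximizer, so concavity of $H$ shows that the maximizer is unique.

*Step 3: strict improvement.* Now $M'(e)$ is a reset to some type $t_0$, and $\chi$ equals exactly one of $\chi_A,\chi_D$. Let $t$ be the type with $\chi_t\neq\chi$. If $z^t>0$, then $q(z)\ne\chi$, and (3.6) is strict.

If $t=t_0$, take the word $(e,e)$. If $t\ne t_0$, then type $t_0$ produces only type $t_0$ under $M(e)$. By (2.1) and the hypothesis on $\varphi^*$, it must produce type $t$ in the other environment $e'$. In this case take the word $(e,e',e)$.

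In either case, whenever the environment ends with the chosen word, $z'_{n-1}$ has a fixed direction with positive $t$-coordinate. The gain in (3.6) is then bounded below by a positive constant. Lemma 3.4 gives $\varphi(M')>\varphi(M)$, a contradiction.

Outside the four regions of Theorem 2.3, we have $\varphi^*>\max\{\varphi_A,\varphi_D\}$ and no pair of resets is optimal. This proves the last assertion. ∎

### 3.4. Spontaneous strategies

Fix a spontaneous strategy with $b>0$ and $(a,b)\neq(0,1)$. Write
$$(x_n,y_n)=\frac{z_n}{m(I_1)\cdots m(I_n)},\qquad Y_n=r(I_n)\frac{y_{n-1}}{x_{n-1}}.$$
Both coordinates stay positive. We have $Y_1=r(I_1)$ and
$$Y_{n+1}=r(I_{n+1})F(Y_n),\qquad F(Y)=\frac{a/\gamma+(1-b)Y}{1-a+bY}.$$
If the determinant is negative, $F$ is decreasing, so $Y_n$ is not a monotone function of the past environment. Nevertheless the following ordering holds.

**Lemma 3.6.** *For every $\theta$ and $n\ge1$, the law of $Y_n$ given $I_n=2$ stochastically dominates its law given $I_n=1$.*

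*Proof.* The derivative of $t\mapsto\log F(e^t)$, at $Y=e^t$, is
$$\frac{(1-b)Y}{a/\gamma+(1-b)Y}-\frac{bY}{1-a+bY}.$$
It lies in $[-1,1]$ and has the sign of $\det M(e)$.

Run two copies of the environment backwards from time $n$, starting in $2$ and in $1$. By reversibility, both are $P$-chains. Couple them so that, while they differ, they meet with probability $1-|\theta|$ at each step. If they do not meet, both keep their state when $\theta\ge0$, and both change it when $\theta<0$. After meeting they move together.

Read forwards, the two environments agree up to some time $l\ge0$ and differ at times $l+1,\dots,n$. At those times let $\epsilon_k=1$ if the first copy is in state $2$, and $\epsilon_k=-1$ otherwise. Then $\epsilon_n=1$, and $\epsilon_k\epsilon_{k+1}$ does not depend on $k$.

Let $Y_k,Y_k'$ belong to the two copies. Put $\Lambda=\log(r_2/r_1)\ge0$ and $D_k=\epsilon_k\log(Y_k/Y'_k)$. The mean value theorem gives
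$$D_{l+1}=\Lambda,\qquad D_{k+1}=\Lambda+\lambda_kD_k,$$
where either all $\lambda_k$ lie in $[0,1]$ or all lie in $[-1,0]$. In the first case $D_k\ge0$ by induction. In the second case $D_k\in[0,\Lambda]$ by induction. Hence $Y_n\ge Y_n'$. ∎

**Proof of Theorem 2.6.** *(a)* If $\Gamma(b)>\gamma$, Lemma 3.2 with $\alpha\equiv1$ applies, for any $\theta$.

Conversely, let $\theta\ge0$ and $\Gamma(b)\le\gamma$. The case $(a,b)=(0,1)$ is the sleepless strategy, so we exclude it. Define
$$v=\sum_{k\ge1}b(1-b)^{k-1}(PR)^k\mathbf 1,\qquad c=b+(1-b)v.$$
Then $v$ is finite, $\pi v=\Gamma(b)$ and $v=PRc$. Both $P$ and $R$ preserve non-negative, non-decreasing functions on $\{1,2\}$. Therefore $v(2)\ge v(1)$ and $c(2)\ge c(1)$.

Put
$$W_n=x_{n-1}+y_{n-1}r(I_n)c(I_n),\qquad U_n=\frac{x_{n-1}}{W_n}=\frac1{1+c(I_n)Y_n}.$$
The recursion for $(x_n,y_n)$ gives
$$\mathbb E[W_{n+1}\mid\mathcal F_n]=x_n+y_nv(I_n)=W_n\Big(1+aU_n\Big(\frac{v(I_n)}\gamma-1\Big)\Big).$$
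By Lemma 3.6, $\mathbb E[U_n\mid I_n=2]\le\mathbb E[U_n\mid I_n=1]$. Thus $U_n$ and $v(I_n)$ have non-positive covariance. Jensen's inequality and $\log(1+t)\le t$ now give
$$\mathbb E\log W_{n+1}-\mathbb E\log W_n\le a\,\mathbb E\Big[U_n\Big(\frac{v(I_n)}\gamma-1\Big)\Big]\le a\,\mathbb E[U_n]\Big(\frac{\Gamma(b)}\gamma-1\Big)\le0.$$
Since $W_{n+1}$ is comparable to $x_n+y_n$, we obtain $\varphi(a,b)\le\varphi_A$.

*(b)* If $\varrho(PR)>1$, then $\Gamma(b)=\infty$ for small $b$. Also $\Gamma(1)=\bar r$. Hence (2.2) is sufficient, for any $\theta$.

Suppose (2.2) fails. The matrix $T=R^{1/2}PR^{1/2}$ is self-adjoint in $L^2(\pi)$, with norm $\varrho(PR)\le1$. Therefore
$$\mathbb E[r(I_1)\cdots r(I_k)]=\langle r^{1/2},T^{k-1}r^{1/2}\rangle_\pi\le\bar r.$$
It follows that $\Gamma(b)\le\bar r\le\gamma$ for all $b>0$, and (a) applies. For $b=0$ use (2.1), together with $k(\varphi_D-\varphi_A)\le\log\bar r$ for all $k$, which follows from the last display and Jensen's inequality.

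*(c)* Let $\theta<-1/3$ and $\gamma=1$. Take $r=1+\varepsilon\xi$, where $\xi$ is increasing and has mean $0$ and variance $1$ under $\pi$. Then $\bar r=1$, and (2.3) shows that (2.2) fails.

Take $b=1$, fix $a\in(0,1)$, and put $\bar p=a/(1+a)$. Since $a<1$, recursion (3.2) is a contraction for small $\varepsilon$. Up to a term decaying exponentially in $n$, and with an error uniform in $n$,
$$p_n=\bar p+\varepsilon\bar p(1-\bar p)\sum_{k=1}^n(-a)^k\xi(I_{n+1-k})+O(\varepsilon^2).$$
Insert this into (3.3). Using $\mathbb E[\xi(I_0)\xi(I_k)]=\theta^k$ and $a(1-\bar p)=\bar p$, we get
$$\varphi(a,1)-\varphi_A=\varepsilon^2\bar p^{\,2}\Big(\frac{|\theta|}{1-a|\theta|}-\frac12\Big)+O(\varepsilon^3).$$
Because $|\theta|>1/3$, the bracket is positive for $a$ close to $1$. Fix such an $a$ and take $\varepsilon$ small. ∎

**Proof of Theorem 2.7.** For $\gamma=1$, the determinant has the sign of $\delta=1-a-b$. Put
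$$G(q)=\sum_e\pi_e\log(1+q(r_e-1)),\qquad\varphi_0=\varphi_A+\max_{[0,1]}G.$$
By (2.1), a fittest spontaneous strategy has $a,b>0$.

We first show that, for such $a,b$, the inequality $\theta\delta\le0$ implies $\varphi(a,b)\le\varphi_0$. The proportion $p_n$ is a monotone function of $Y_n$, with direction given by the sign of $\delta$. Its law given $I_{n+1}=e$ is the mixture, with weights $P(e,j)$, of its laws given $I_n=j$. Since $P(2,2)-P(1,2)=\theta$, Lemma 3.6 shows that $p_n$ is stochastically smaller given $I_{n+1}=2$ than given $I_{n+1}=1$. As $r_2>1$,
$$\mathbb E\log\big(1+p_n(r(I_{n+1})-1)\big)\le\mathbb E\big[G(p_n)\mid I_{n+1}=1\big]\le\max G.$$
The claim follows from (3.3).

It remains to find a spontaneous strategy with fitness above $\varphi_0$. Let $q$ maximize $G$. If $q\in\{0,1\}$, then $\varphi_0=\max\{\varphi_A,\varphi_D\}$, and the hypothesis provides one.

Otherwise $\psi=(r-1)/(1+q(r-1))$ has mean zero under $\pi$, so $P\psi=\theta\psi$. Take $a=q$ and $b=1-q-\delta$ with $|\delta|$ small. For $n\ge2$, (3.2) gives $p_n=q+\delta f_{I_n}(q)+O(\delta^2)$. Hence
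$$\varphi(a,b)=\varphi_0+\delta\theta\sum_e\pi_ef_e(q)\psi_e+O(\delta^2).$$
The sum is the covariance of two strictly increasing functions of $e$, so it is positive. Choose $\delta$ with the sign of $\theta$. ∎

### 3.5. Blind strategies

**Proof of Theorem 2.8.** If $\varrho(PR)>1$, a spontaneous strategy suffices, by Theorem 2.6.

Suppose $\varrho(P^2R)>\gamma$. Take the states $0,\dots,2l-1$, where even states are active and odd states are dormant. State $0$ moves to $1$ with probability $\varepsilon$ and stays otherwise. Every other state moves to its successor modulo $2l$. In Lemma 3.2,
$$\frac1\gamma\sum_e\pi_ev_e=\gamma^{-l}\,\mathbb E\big[r(I_1)r(I_3)\cdots r(I_{2l-1})\big]=\gamma^{-l}\,\pi(P^2R)^l\mathbf 1.$$
This exceeds $1$ for large $l$, so the strategy is fitter than the sleepless one for small $\varepsilon$.

Conversely, suppose $\varrho(PR)\le1$ and $\varrho(P^2R)\le\gamma$. With $T=R^{1/2}PR^{1/2}$ as above, let
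$$B_k=(PR)^kP=(PR^{1/2})\,T^{k-1}(R^{1/2}P).$$
In $L^2(\pi)$ we have $\|P\|=1$, $\|T\|\le1$, and
$$\|B_k\|\le\|PR^{1/2}\|^2=\|PRP\|=\varrho(P^2R)\le\gamma.$$

Expand $|z_n|/\prod_{k\le n}m(I_k)$ over paths of internal states. Each path contributes its $K$-probability times $\gamma^{-N}\prod_{k\in S}r(I_k)$. Here $N$ counts the steps from an active to a dormant state, and $S$ is the set of steps that start in a dormant state.

Suppose $S$ consists of $l$ maximal runs, of lengths $k_1,\dots,k_l$, separated by gaps of lengths $g_1,\dots,g_{l-1}\ge1$. Then $|N-l|\le1$, and
$$\mathbb E\prod_{k\in S}r(I_k)=\big\langle\mathbf 1,\,B_{k_1}P^{g_1-1}B_{k_2}\cdots P^{g_{l-1}-1}B_{k_l}\mathbf 1\big\rangle_\pi\le\gamma^l.$$
Consequently $\mathbb E\big[|z_n|/\prod_{k\le n}m(I_k)\big]$ is at most $\max\{\gamma,1/\gamma\}$ times the number of internal states. Jensen's inequality gives $\varphi\le\varphi_A$. ∎

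## 4. Discussion and outlook

### 4.1. Discussion

The results sharpen the rules of thumb of [MS08] and [BHS] as follows.

> *(1) With sensing, it is the cost of switching that makes heredity useful.*

Under fair comparison, a non-hereditary strategy is optimal. For $\gamma\ne1$ this happens only in the four pure regions. Elsewhere, expensive dormancy favours positive determinants, so that offspring resemble their parents. Cheap dormancy favours negative determinants, that is, alternation.

> *(2) Without sensing, the correlation of the environment determines the sign of the optimal heredity.*

This is Theorem 2.7, which assumes fair comparison.

> *(3) If $\varrho(PR)>1$, no finite cost makes the sleepless strategy optimal.*

Rare but long dormant periods then repay any entry cost. Regions in which the sleepless population beats a fixed list of competitors can therefore be much larger than the region in which it is optimal.

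### 4.2. Outlook

Two questions are not settled here.

First, for $\gamma\ne1$ outside the pure regions, we determine the rank and the signs of the determinants of optimal strategies, but not their entries or the value of $\varphi^*$.

Second, for spontaneous strategies with $\theta<0$, we do not have an exact threshold. If $\varrho(PR)\le1$, then $\bar r>\gamma$ is sufficient for dormancy to pay, and $\varrho(P^2R)>\gamma$ is necessary. Theorem 2.6(c) shows that the first condition is not necessary in general when $\theta<-1/3$. Whether (2.2) remains exact for $-1/3\le\theta<0$ is open.
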